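\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\bp}{\boxplus}

\title[Finite hyperfields that are images of skew fields]
{The proportion of finite hyperfields that are images of skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le and Lowen proved that homomorphic images of skew fields make up a proportion
$e^{-\Omega(n)}$ of the hyperfields on an abelian group of order $n$. We determine
this proportion up to a factor tending to $1$, for every abelian group and every
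choice of $-1$. We do the same for skew hyperfields on a class of groups that
includes the symmetric groups and the non-abelian simple groups, and show that the
formula fails for dihedral groups. We also prove that on every finite group,
abelian or not, the quotients of skew fields have proportion $e^{-\Omega(n)}$.
\end{abstract}

\maketitle

\section{Introduction and summary of results}\label{sec:intro}

A hyperfield is a field-like structure in which a sum may have several values.
The basic examples are Krasner's quotients of fields by multiplicative subgroups
\cite{Kra}. Massouros \cite{Mas} showed that there are others, and Baker and Jin
\cite{BJ} conjectured that almost no finite hyperfield is a quotient. After work
of Hobby on even orders, Le and Lowen \cite{LL} proved the conjecture in a stronger
form, which concerns all homomorphic images of skew fields. A recent census of the
quotients of finite fields in small orders is due to Linzi \cite{Lin}.

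Let $G$ be a finite group of order $n$ and let $\eps\in G$ be central with
$\eps^2=1$. Write $\mathcal H(G,\eps)$ for the set of isomorphism classes of skew
hyperfields with multiplicative group $G$ and $-1=\eps$. Write
$\mathcal I(G,\eps)$ for the subset of homomorphic images of skew fields, and put
\[
 \varrho(G,\eps)=\frac{\#\mathcal I(G,\eps)}{\#\mathcal H(G,\eps)}.
\]
Asymptotic statements refer to $n\to\infty$. Constants are absolute unless we say
otherwise.

\begin{Thm}[{\cite[Theorem 1.2]{LL}}]\label{thm:LL}
If $G$ is abelian, then $\varrho(G,\eps)=e^{-\Omega(n)}$.
\end{Thm}

Our main result replaces this upper bound by an asymptotic formula. Let $\kappa$ be
the number of conjugacy classes of $G/\langle\eps\rangle$. For abelian $G$ this is
$n$ if $\eps=1$ and $n/2$ otherwise. Let $\mathcal P$ be the set of prime powers
$q\le 6n+1$ for which some surjective homomorphism $\F_q^\times\to G$ sends $-1$ to
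$\eps$. This set has at most six elements, and it is empty unless $G$ is cyclic.
For $q\in\mathcal P$, let $f_q$ be the degree of $\F_q$ over its prime field. Let
$h_q$ be the number of triples of nonzero elements with $0\in a\bp b\bp c$ in the
quotient of $\F_q$ of order $n+1$, counted up to scaling and permutation. We shall
see that $h_q=q/6+O(1)$.

\begin{Thm}\label{thm:main}
There is a constant $c>0$ such that, for every finite abelian group $G$ and every
$\eps$,
\[
 \varrho(G,\eps)=\bigl(1+O(e^{-cn})\bigr)
 \Bigl(2^{-\kappa}+\sum_{q\in\mathcal P}\frac{\varphi(n)}{f_q}\,2^{-h_q}\Bigr),
\]
where $\varphi$ is Euler's function.
\end{Thm}

\begin{Cor}\label{cor:abelian}
If $G$ is abelian and not cyclic, then $\varrho(G,1)\sim2^{-n}$, and
$\varrho(G,\eps)\sim2^{-n/2}$ for $\eps\ne1$. For all abelian groups
$\varrho(G,\eps)=O(n2^{-n/6})$. The constant $1/6$ is best possible, since for
primes $q$
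\[
 \varrho(\F_q^\times,-1)\sim\varphi(q-1)\,2^{-\lceil q/6\rceil}.
\]
\end{Cor}

The term $2^{-\kappa}$ is the contribution of the infinite skew fields. It can be
computed because the necessary condition used in \cite{BJ,LL} is also sufficient
for homomorphic images.

\begin{Thm}\label{thm:criterion}
A finite skew hyperfield $\Hb$ is a homomorphic image of an infinite skew field if
and only if $1\bp-1=\Hb$. If $\Hb$ is commutative, the skew field can be taken
commutative.
\end{Thm}

In \cite[\S5]{LL}, Le and Lowen ask for a version of Theorem~\ref{thm:LL} over
non-abelian groups, and they mention symmetric and simple groups. For quotients,
their bound turns out to hold with no hypothesis on the group.

\begin{Thm}\label{thm:quot}
For every finite group $G$ and every $\eps$, the quotients of skew fields form a
proportion $e^{-\Omega(n)}$ of $\mathcal H(G,\eps)$.
\end{Thm}

For homomorphic images, the bound $e^{-\Omega(n)}$ is false in general.

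\begin{Thm}\label{thm:central}
Fix $\delta>0$. Suppose that $G$ is not cyclic and that at least
$(\frac12+\delta)n$ of its elements have centralizers of order at least $\lambda$,
where $\lambda\ge(\log_2n)^3$. Then
\[
 \varrho(G,\eps)=\bigl(1+O(e^{-c\lambda})\bigr)\,2^{-\kappa},
\]
where $c>0$ and the implied constant depend only on $\delta$.
\end{Thm}

\begin{Cor}\label{cor:simple}
If $G$ is a symmetric group or a non-abelian simple group with $k$ conjugacy
classes, then $\varrho(G,1)\sim2^{-k}$.
\end{Cor}

One cannot take $\delta=0$ in Theorem~\ref{thm:central}. In a dihedral group of
order $2p$, half of the elements have centralizers of order at least $p$, and the
formula is wrong by a factor of two.

\begin{Thm}\label{thm:dihedral}
If $G$ is dihedral of order $2p$ with $p$ prime, then
$\varrho(G,1)\sim2\cdot2^{-\kappa}$.
\end{Thm}

For arbitrary groups we do not obtain an asymptotic formula, but we have the
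following estimate.

\begin{Thm}\label{thm:general}
Let $G$ be a sufficiently large non-cyclic group, and let $\nu$ be the number of
its conjugacy classes of size at most $(\log_2n)^2$. Then
\[
 \bigl|\log_2\varrho(G,\eps)+\kappa\bigr|\le2\nu+(\log_2n)^2+1.
\]
\end{Thm}

We work in the framework of \cite{LL}, where a hyperfield is a set of
\emph{hexagons} and this set is chosen at random. Hexagons go back to Semple,
Pendavingh--van Zwam and Baker--Lorscheid; see \cite[\S1]{LL} for their history.
The leading constants rest on two further ingredients. One is a stability theorem
for isomorphisms between quotients of a finite field by a small subgroup. The other
says that a group automorphism which moves a conjugacy class moves many hexagons.

\subsection*{Overview of the paper}
Section~\ref{sec:hex} describes hexagons over an arbitrary finite group.
Section~\ref{sec:lottery} studies random sets of hexagons, and
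Section~\ref{sec:fields} the sets that come from finite fields. The results above
are deduced in Section~\ref{sec:proofs}, except for Theorem~\ref{thm:dihedral},
which is proved in Appendix~\ref{sec:dihedral}. Section~\ref{sec:open} says what
remains open.

\section{Skew hyperfields, nullsets and hexagons}\label{sec:hex}

We write $L=\log_2n$, $k$ for the number of conjugacy classes of $G$, $C(g)$ for
the centralizer of $g$, and $g\sim h$ for conjugacy of group elements. Note that
$k/2\le\kappa\le k$. Let $A$ be the group of automorphisms of $G$ that fix $\eps$.
Since $G$ is generated by at most $L$ elements,
\begin{equation}\label{eq:aut}
 \#A\le n^L=2^{L^2}.
\end{equation}
In all estimates we assume that $n$ is sufficiently large.

\begin{Df}
A \emph{skew hyperfield} on $(G,\eps)$ is a commutative and associative multivalued
addition $\bp$ on $G\sqcup\{0\}$, over which multiplication distributes on both
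sides, such that $0\in a\bp b$ exactly when $a=\eps b$. A \emph{homomorphism} is a
homomorphism $\chi$ of multiplicative groups, extended by $\chi(0)=0$, with
$\chi(a\bp b)\subseteq\chi(a)\bp\chi(b)$. A \emph{homomorphic image} is the target
of a surjective homomorphism.
\end{Df}

\begin{Df}[{\cite[Appendix B]{LL}}]
The \emph{hexagon} $[a,b,c]$ is the orbit of $(a,b,c)\in G^3$ under left
multiplication, right multiplication and permutation of the entries. We write $X$
for the set of hexagons. The \emph{nullset} of a skew hyperfield is
$\{[a,b,c]:0\in a\bp b\bp c\}$.
\end{Df}

Given any $N\subseteq X$ and $a,b\in G$, put
\[
 S(a,b)=\{t\in G:[a,b,t]\in N\}.
\]
Define $a\bp b$ to be $\eps S(a,b)$, with $0$ adjoined if $a=\eps b$, and let $0$
be neutral. This operation satisfies every axiom except possibly associativity, and
every skew hyperfield is recovered from its nullset in this way
\cite[\S2 and Appendix B]{LL}. We call $N$ \emph{associative} if its operation is.
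Thus $\mathcal H(G,\eps)$ is the set of $A$-orbits of associative sets.

Say that $(a,b\mid c,d)$ \emph{holds} if either
$\eps S(a,b)\cap S(c,d)\ne\varnothing$, or both $a=\eps b$ and $c=\eps d$.

\begin{Lm}\label{lm:assoc}
The set $N$ is associative if and only if the truth of $(a,b\mid c,d)$ is unchanged
by permutations of $a,b,c,d$. In particular, $N$ is associative if
\begin{equation}\tag{$\star$}\label{eq:star}
 S(a,b)\cap S(c,d)\ne\varnothing\qquad\text{for all }a,b,c,d\in G.
\end{equation}
\end{Lm}

\begin{proof}
Associativity means that $(a\bp b)\bp c$ is symmetric in $a,b,c$. This is automatic
if one of them is $0$. Otherwise $0\in(a\bp b)\bp c$ if and only if $[a,b,c]\in N$,
which is a symmetric condition. For $d\in G$, we have $\eps d\in(a\bp b)\bp c$ if
and only if $(a,b\mid c,d)$ holds. The latter condition is always symmetric in $c$
and $d$, so the first claim follows. The second follows from
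$\eps S(a,b)=S(\eps a,\eps b)$.
\end{proof}

The \emph{side triple} of $(a,b,c)$ is $(x,y,z)=(a^{-1}b,b^{-1}c,c^{-1}a)$. Passing
to side triples identifies hexagons with solutions of $xyz=1$, up to simultaneous
conjugation, cyclic shifts and the reflection
\begin{equation}\label{eq:refl}
 (x,y,z)\longmapsto(x^{-1},z^{-1},y^{-1}).
\end{equation}
The conjugates of $x^{\pm1},y^{\pm1},z^{\pm1}$ are the \emph{sides} of the hexagon.

\begin{Lm}\label{lm:size}
Let $h$ be a hexagon.
\begin{enumerate}[(i)]
\item The sides of $h$ form at most six conjugacy classes.
\item There are at most $6n/\#Z(G)$ pairs $(a,b)$ with $[1,a,b]=h$.
\item For fixed $a,b$, there are at most $6\,\#C(a^{-1}b)$ elements $t$ with
$[a,b,t]=h$.
\end{enumerate}
\end{Lm}

\begin{proof}
Part (i) is clear. The side triples of $h$ form at most six orbits under
conjugation. Each orbit has at most $n/\#Z(G)$ members, and at most $\#C(x)$ of
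them have a given first entry $x$.
\end{proof}

Let $Y=\{[1,\eps,g]:g\in G\}$ be the set of hexagons that have $\eps$ as a side. A
skew hyperfield $\Hb$ with nullset $N$ satisfies $1\bp-1=\Hb$ if and only if
$Y\subseteq N$. Comparing side triples shows that $[1,\eps,g]=[1,\eps,g']$ exactly
when $g'\sim g$ or $g'\sim\eps g$. Hence
\[
 \#Y=\kappa,
\]
and an automorphism that preserves every conjugacy class fixes $Y$ pointwise.

Finally, let $D$ be a skew field and $\chi:D^\times\to G$ a surjective group
homomorphism. Put
\[
 N_\chi=\{[\chi(x),\chi(y),\chi(z)]:x,y,z\in D^\times,\ x+y+z=0\}.
\]
This is the nullset of the quotient $D/\ker\chi$. The map $\chi$ is a homomorphism
to the skew hyperfield with nullset $N$ if and only if $\chi(-1)=\eps$ and
$N_\chi\subseteq N$. We use the following theorem in the form given in
\cite[Theorem 4.2]{LL}. For infinite fields it was also proved by Bergelson and
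Shapiro \cite{BS}.

\begin{Thm}[Turnwald \cite{Tur}]\label{thm:Turnwald}
Let $\Gamma$ be a proper subgroup of finite index $n$ in the multiplicative group
of a skew field $D$. If $\#D^\times>n^4$, then $\Gamma-\Gamma=D$.
\end{Thm}

In our notation, if $\chi(-1)=\eps$ and $\#D^\times>n^4$, then
$Y\subseteq N_\chi$. This is also true, trivially, when $n=1$.

\section{The lottery on an arbitrary finite group}\label{sec:lottery}

As in the \emph{hyperfield lottery} of \cite{LL}, let $N$ be a uniformly random
subset of $X$. An event is \emph{increasing} if it is preserved when $N$ is
enlarged. We use Harris's inequality \cite{Har}: under a product measure,
increasing events $E,E'$ satisfy $\Pb(E\cap E')\ge\Pb(E)\Pb(E')$. Condition
\eqref{eq:star} is increasing, so
\begin{equation}\label{eq:mono}
 \Pb(\star\mid F\subseteq N)\ge\Pb(\star)\qquad\text{for every }F\subseteq X.
\end{equation}
The first proposition adapts the argument of \cite[Proposition 3.1]{LL}.

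\begin{Prop}\label{prop:star}
If at least $(\frac12+\delta)n$ elements have centralizers of order at least
$\lambda$, then \eqref{eq:star} fails with probability at most
$n^4(3/4)^{\delta\lambda/12}$.
\end{Prop}

\begin{proof}
Fix $a,b,c,d$. For at least $2\delta n$ elements $t$, both $a^{-1}t$ and $c^{-1}t$
lie in classes of size at most $n/\lambda$. For these $t$ put
$P_t=\{[a,b,t],[c,d,t]\}$. By Lemma~\ref{lm:size}(i), a given hexagon lies in $P_t$
for at most $12n/\lambda$ values of $t$. So each $P_t$ meets $P_{t'}$ for at most
$24n/\lambda$ values of $t'$, including $t$. We can therefore choose greedily at
least $\delta\lambda/12$ pairwise disjoint sets $P_t$. Each is contained in $N$
with probability at least $1/4$, independently of the others, and then
$t\in S(a,b)\cap S(c,d)$. Now sum over the $n^4$ quadruples.
\end{proof}

Without a hypothesis on $G$, condition \eqref{eq:star} can be unlikely. To bound
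its probability from below, let $M_u$ be the event $\#S(1,u)>n/2$. It is increasing
and depends only on the class of $u$. Complementing $N$ shows that $\#S(1,u)$ is as
likely to be above $n/2$ as below it. Toggling the hexagon $[1,u,1]$ shows that it
equals $n/2$ with probability at most $1/2$. Hence $\Pb(M_u)\ge1/4$. Since
$S(a,b)=aS(1,a^{-1}b)$, the events $M_{a^{-1}b}$ and $M_{c^{-1}d}$ together force
$S(a,b)$ and $S(c,d)$ to meet.

\begin{Prop}\label{prop:harris}
With $\nu$ as in Theorem~\ref{thm:general}, we have $\Pb(\star)\ge2^{-2\nu-1}$.
\end{Prop}

\begin{proof}
Call an element \emph{small} if its class has at most $L^2$ elements, and
\emph{large} otherwise. Let $M$ be the intersection of the events $M_u$ with $u$
small. Harris's inequality gives $\Pb(M)\ge4^{-\nu}$. Fix $a,b,c,d$, put
$u=a^{-1}b$ and $v=c^{-1}d$, and let $B$ be the event
$S(a,b)\cap S(c,d)=\varnothing$. Since $n^4=2^{4L}$, it suffices to show that
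$\Pb(B\mid M)\le e^{-\Omega(L^2)}$.

If $u$ and $v$ are both small, this probability is $0$. If both are large, then by
Lemma~\ref{lm:size}(iii) a given hexagon lies in $\{[a,b,t],[c,d,t]\}$ for at most
$12n/L^2$ values of $t\in G$. The preceding greedy argument gives
$\Pb(B)\le(3/4)^{L^2/24}$. The complement of $B$ is increasing, so
$\Pb(B\mid M)\le\Pb(B)$.

By symmetry, it remains to treat $u$ large and $v$ small. Reveal which of the
hexagons having $v$ as a side lie in $N$, and consider an outcome compatible with
$M$. It determines $S(c,d)$, which has more than $n/2$ elements. The hexagon
$[a,b,t]$ has been revealed only if $b^{-1}t$ or $t^{-1}a$ is conjugate to
$v^{\pm1}$, which excludes at most $4L^2$ values of $t$. By
Lemma~\ref{lm:size}(iii), the other elements $t\in S(c,d)$ give at least
\[
 (n/2-4L^2)\,\frac{L^2}{6n}\ge\frac{L^2}{13}
\]
unrevealed hexagons $[a,b,t]$. The event $B$ requires all of them to be absent,
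which has probability at most $2^{-L^2/13}$. By Harris's inequality on the
unrevealed hexagons, conditioning on $M$ does not increase this probability.
\end{proof}

Let $X_{\mathrm c}$ be the set of hexagons whose side triples generate abelian
subgroups. Thus $[1,a,b]\in X_{\mathrm c}$ if and only if $ab=ba$.

\begin{Prop}\label{prop:many}
If $G$ is not abelian, there are at least $2^{\#X_{\mathrm c}-\kappa+\Omega(n)}$
associative sets.
\end{Prop}

\begin{proof}
At most $5n^2/8$ pairs of elements of $G$ commute \cite{Gus}, so
$\#X-\#X_{\mathrm c}\ge n/16$ by Lemma~\ref{lm:size}(ii). If $k\le n/64$, then
Proposition~\ref{prop:harris} gives at least $2^{\#X_{\mathrm c}+n/32-1}$
associative sets.

Suppose that $k>n/64$. Then $\kappa>n/128$, so it is enough to find
$2^{\#X_{\mathrm c}-O(L^3)}$ associative sets. If $\#Z(G)\ge L^3$, then
Proposition~\ref{prop:star} provides them, with $\delta=1/2$ and $\lambda=L^3$.

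Otherwise, condition the lottery on $N\supseteq X\setminus X_{\mathrm c}$. Then
$S(1,u)\supseteq G\setminus C(u)$. So for non-central $u$, the event $M_u$ can fail
only if $C(u)$ has index $2$ and is disjoint from $S(1,u)$. In that case the number
of classes of $G$ inside the normal subgroup $C(u)$ is
\[
 \frac1n\sum_{g\in G}\#\bigl(C(g)\cap C(u)\bigr)\ge\frac k2,
\]
so there are at least $k/12$ hexagons $[1,u,t]$ with $t\in C(u)$. Hence $M_u$ holds
for all non-central $u$ with probability at least $1-n2^{-k/12}\ge1/2$. By Harris's
inequality, it holds for all $u$ with probability at least $\frac12\,4^{-L^3}$.
This event implies \eqref{eq:star}.
\end{proof}

To count isomorphism classes, we need to control automorphisms. Those that preserve
every conjugacy class will cancel from the ratio $\varrho$. The next proposition
deals with the others.

\begin{Prop}\label{prop:auto}
Suppose that more than half of the elements of $G$ have centralizers of order at
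least $4$. If $\sigma\in A$ moves a conjugacy class, then it moves at least
$k/192-O(1)$ hexagons outside $Y$. If $G$ is abelian, it moves at least $n^2/48$
hexagons in all.
\end{Prop}

\begin{proof}
By the hypothesis, at most one class has centralizers of order less than $4$. If
there is one, that order is $3$, and every automorphism preserves the class.
Replacing $\sigma$ by a power which still moves a class, we may assume that its
order is a power of a prime $\ell$. Let $U$ be the union of the classes moved by
$\sigma$, so that $U=U^{-1}=\sigma(U)$. Put
\[
 E=\{(a,b):\langle a,b\rangle\cap U\ne\varnothing\},\qquad
 E_a=\{b:(a,b)\in E\},\qquad
 T=\sum_{\#C(a)\ge4}\#E_a.
\]

\emph{Step 1: $\sigma$ moves $[1,a,b]$ for at least $T/4$ pairs $(a,b)$.}
Permuting the entries of $(1,a,b)$ and renormalizing on the left defines an action
of $S_3$ on pairs. It preserves $E$ and commutes with conjugation and with
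$\sigma$. If $(a,b)\in E$, then $\sigma(a,b)$ is not conjugate to $(a,b)$, for
otherwise $\sigma$ would agree with an inner automorphism on $\langle a,b\rangle$.

Suppose that $\sigma$ nevertheless fixes $[1,a,b]$. Then $\sigma(a,b)$ is conjugate
to $\tau(a,b)$ for some $\tau\ne1$ in $S_3$. It follows that $\sigma^i(a,b)$ is
conjugate to $\tau^i(a,b)$ for all $i$, which forces $\tau$ to have order $\ell$.
There are at most three such $\tau$. They are conjugate in $S_3$ to
$(a,b)\mapsto(b,a)$ if $\ell=2$, and to $(a,b)\mapsto(b^{-1},b^{-1}a)$ if $\ell=3$.
So the number of pairs in $E$ whose hexagon is fixed is at most
\[
 3\sum_{a\in G}\#\{b\in E_a:b\sim\sigma(a)^e\},
\]
where $e=\pm1$ depends only on $\ell$.

We claim that the term indexed by $a$ is at most $\#E_a/\#C(a)$. If $a\in U$, this
holds because $E_a=G$. If $a\notin U$, then each $b$ being counted equals
$ga^eg^{-1}$ for exactly $\#C(a)$ elements $g$. All of these lie in $E_a$, because
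$\langle a,g\rangle\supseteq\langle a,b\rangle$. This proves the claim. The number
of pairs whose hexagon is moved is therefore at least
\[
 \sum_{a\in G}\Bigl(1-\frac3{\#C(a)}\Bigr)\#E_a\ge\frac T4.
\]

\emph{Step 2: counting hexagons.}
We have $T\ge n\,\#U$. If $G$ is abelian, then $\#U\ge n/2$, and Step 1 with
Lemma~\ref{lm:size}(ii) gives $n^2/48$ moved hexagons. In general at most $3n$
pairs have $[1,a,b]\in Y$, so $\sigma$ moves at least $T/(24n)-1/2$ hexagons
outside $Y$. We are done if $\#U\ge k/8$.

Suppose that $\#U<k/8$, and fix $x\in U$. At least $3k/4-3$ classes avoid
$U\cup x^{-1}U\cup\{\eps,x^{-1}\eps\}$ and have centralizers of order at least $4$.
Choose an element $y$ from each. There are two cases.
\begin{itemize}
\item If $xy\sim y$, then $xy=gyg^{-1}$ for $\#C(y)$ elements $g$, and
$x\in\langle y,g\rangle$ for each of them. So the class of $y$ contributes at least
$n$ to $T$.
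\item If $xy\not\sim y$, consider the hexagon with side triple $(x,y,(xy)^{-1})$.
It lies outside $Y$, and only the first entry of the triple lies in $U$. If
$\sigma$ fixed the hexagon, it would send this triple to a conjugate of itself or
of its reflection \eqref{eq:refl}. The former gives $\sigma(x)\sim x$ and the
latter gives $y\sim\sigma(y)\sim xy$. Both are false, so the hexagon is moved. A
given hexagon arises from at most six of the chosen $y$.
\end{itemize}
One of the two cases occurs at least $3k/8-2$ times. Either way, $\sigma$ moves at
least $k/64-O(1)$ hexagons outside $Y$.
\end{proof}

\section{Nullsets of finite fields}\label{sec:fields}

In this section $G$ is cyclic and $q=mn+1$ is a prime power. There are $\varphi(n)$
surjective homomorphisms $\chi:\F_q^\times\to G$. They all have the same kernel
$\mu$, of order $m$, and the same value at $-1$, which we assume to be $\eps$. For
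$m\le6$ we have $\#N_\chi=h_q$. We start with the usual second moment count for
cyclotomic numbers.

\begin{Lm}\label{lm:count}
If $m\le6$, then $\#N_\chi=mn/6+O(1)$ and $\#(N_\chi\cap Y)\le6$. If $m\ge7$, then
$\#N_\chi\ge7n/6-O(1)$.
\end{Lm}

\begin{proof}
The set of triples $(\chi(x),\chi(y),\chi(z))$ with $x+y+z=0$ is stable under
scaling and permutation. So the pairs $(a,b)$ with $[1,a,b]\in N_\chi$ are exactly
the values of
\[
 x\longmapsto(\chi(x),\chi(-1-x)),\qquad x\in\F_q\setminus\{0,-1\}.
\]
Let $P\le q-2$ be their number. If $x\ne x'$ have the same image, then
$x'=\alpha x$ and $1+x'=\beta(1+x)$ with $(\alpha,\beta)\in\mu^2\setminus\{(1,1)\}$.
The resulting equation $(\alpha-\beta)x=\beta-1$ has at most one solution. So there
are at most $m^2$ such ordered pairs $(x,x')$. By Cauchy--Schwarz,
\[
 \frac1P\le\frac{q-2+m^2}{(q-2)^2}\le\frac1{mn-1}+\frac1{(n-1)^2}.
\]
Thus $P=mn+O(1)$ for $m\le6$, and $P\ge7n-O(1)$ for $m\ge7$.

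A hexagon accounts for at most six pairs. It accounts for exactly six unless it has
the form $[1,1,g]$, or $[1,\omega,\omega^2]$ with $\omega^3=1$. For each $a$, at
most $m$ elements $b$ have $[1,a,b]\in N_\chi$. Applying this with $a=1$ and with
$a=\eps$ completes the proof.
\end{proof}

Next we show that two of the sets $N_\chi$ are either equal for an obvious reason
or far apart. This is a stability statement in the spirit of the Carlitz--McConnel
theorem \cite{McC}. We deduce it from the homomorphism test of Blum, Luby and
Rubinfeld.

\begin{Thm}[\cite{BLR}; see also \cite{Gol}]\label{thm:BLR}
Let $f$ be a map between finite abelian groups. If the homomorphism identity for
$f$ fails on a proportion $\eta<1/8$ of all pairs, then $f$ agrees with a
homomorphism outside a proportion at most $2\eta$ of its domain.
\end{Thm}

\begin{Prop}\label{prop:rigid}
There is a constant $c_0>0$ with the following property. If $m\le6$ and
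$\#(N_\chi\setminus N_{\chi'})\le c_0n$, then $\chi=\chi'\circ\psi$ for a field
automorphism $\psi$ of $\F_q$.
\end{Prop}

\begin{proof}
In this proof, ``almost all'' means all but a proportion $O(c_0+1/q)$. We take
$c_0$ small and $n$ large. Reduction of units modulo $q-1$ to units modulo $n$ is
surjective, so $\chi=\chi'\circ\theta$ for an automorphism $\theta$ of the group
$\F_q^\times$. We have $\theta(-1)=-1$, and we set $\theta(0)=0$.

By Lemma~\ref{lm:size}(i), a given hexagon equals $[\chi(x),\chi(y),\chi(-x-y)]$
for at most $6mq$ pairs $(x,y)$. So for almost all $(x,y)$ this hexagon lies in
$N_{\chi'}$, which means that
\begin{equation}\label{eq:ab}
 \theta(x+y)=\alpha\,\theta(x)+\beta\,\theta(y)
 \qquad\text{for some }\alpha,\beta\in\mu.
\end{equation}
The map $\theta$ is a bijection and $\mu-\mu$ has at most $36$ elements. Hence, for
almost all $(x,y,z)$, the elements $\theta(x),\theta(y),\theta(z)$ satisfy no
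nontrivial linear relation with coefficients in $\mu-\mu$. In particular the pair
$(\alpha,\beta)$ in \eqref{eq:ab} is unique for almost all $(x,y)$.

Define $\gamma:\F_q^\times\to\mu$ as follows. If
$\theta(s)=\alpha+\beta\theta(s-1)$ for a unique $(\alpha,\beta)\in\mu^2$, put
$\gamma(s)=\alpha$. Otherwise put $\gamma(s)=1$. Dividing \eqref{eq:ab} by
$\theta(x)$, and then by $\theta(y)$, we find that for almost all $(x,y)$
\begin{equation}\label{eq:gamma}
 \theta(x+y)=\gamma\Bigl(\frac{x+y}x\Bigr)\theta(x)
 +\gamma\Bigl(\frac{x+y}y\Bigr)\theta(y).
\end{equation}
Use \eqref{eq:gamma} to expand $\theta((x+y)+z)$ and $\theta(x+(y+z))$, and compare
the coefficients of $\theta(x)$. For almost all $(x,y,z)$ this gives
\[
 \gamma\Bigl(\frac{x+y+z}{x+y}\Bigr)\,\gamma\Bigl(\frac{x+y}x\Bigr)
 =\gamma\Bigl(\frac{x+y+z}x\Bigr).
\]
The triple $(x,x+y,x+y+z)$ is uniformly distributed, so
$\gamma(s)\gamma(t)=\gamma(st)$ for almost all $(s,t)$. By Theorem~\ref{thm:BLR},
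$\gamma$ agrees at almost all points with a homomorphism
$\gamma_0:\F_q^\times\to\mu$.

Put $\psi=\theta/\gamma_0$ and $\psi(0)=0$. Then $\psi$ is multiplicative and
$\chi'\circ\psi=\chi$. By \eqref{eq:gamma}, $\psi(x+y)=\psi(x)+\psi(y)$ for almost
all $(x,y)$. Theorem~\ref{thm:BLR} now gives an additive map $\Lambda$ that agrees
with $\psi$ on more than three quarters of $\F_q$. For $s\ne0$, the additive map
$x\mapsto\Lambda(sx)-\psi(s)\Lambda(x)$ vanishes on more than half of $\F_q$, so it
is zero. Thus $\Lambda=\Lambda(1)\psi$. Agreement at a nonzero point gives
$\Lambda(1)=1$. So $\psi$ is additive, and it is a field automorphism.
\end{proof}

Let $\mathcal F$ be the family consisting of $Y$ and all the sets $N_\chi$ with
$q\in\mathcal P$.

\begin{Cor}\label{cor:family}
Each $q\in\mathcal P$ contributes exactly $\varphi(n)/f_q$ sets to $\mathcal F$.
These differ from $Y$ and from the sets contributed by other $q$. Any two distinct
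$F,F'\in\mathcal F$ satisfy
\[
 \#(F\cup F')\ge\min(\#F,\#F')+\Omega(n).
\]
\end{Cor}

\begin{proof}
Clearly $N_{\chi\circ\psi}=N_\chi$ for every field automorphism $\psi$. By
Proposition~\ref{prop:rigid}, the sets contributed by $q$ therefore correspond to
the orbits of the Galois group on the maps $\chi$, and any two of them satisfy the
inequality. The action is free. Indeed, a nontrivial stabilizer contains a map
$x\mapsto x^r$ with $1<r\le\sqrt q$. Then $n$ divides $r-1$, which is impossible
for large $n$. By Lemma~\ref{lm:count}, sets coming from different $q$ differ in
size by at least $n/6-O(1)$, and each set has at least $n/6-O(1)$ elements outside
$Y$. This gives the remaining assertions.
\end{proof}

\section{Proofs of results}\label{sec:proofs}

The first proof uses the signed leading term of a generalized power series. Bowler
and Su use the same device to realize stringent skew hyperfields
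\cite[Theorem 7.5]{BSu}. A related example of order four, defined by a $p$-adic
valuation, appears in \cite[\S4]{BJ}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Necessity is Theorem~\ref{thm:Turnwald}. For sufficiency, choose a surjection
$\pi:W\to G$ from a free group, or from a free abelian group if $G$ is abelian.
Give $W$ a bi-invariant total order. The formal series $\sum_{w\in W}r_ww$ with
rational coefficients and well-ordered support form an infinite skew field $D$, by
the Malcev--Neumann construction \cite[\S\S6, 14]{Lam}. It is commutative if $W$ is.

For a series $x\ne0$ with lowest term $rw$, put $\chi(x)=\pi(w)$ if $r>0$, and
$\chi(x)=\eps\pi(w)$ if $r<0$. Then $\chi:D^\times\to G$ is a surjective
homomorphism with $\chi(-1)=\eps$. Suppose that three nonzero series sum to zero,
and let $w$ be the least element of the union of their supports. Two of the series
have coefficients of opposite signs at $w$, so their images under $\chi$ differ by
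the factor $\eps$. Hence $N_\chi\subseteq Y$. It follows that $\chi$ is a
homomorphism onto every skew hyperfield whose nullset contains $Y$.
\end{proof}

Finite skew fields have cyclic multiplicative groups, by Wedderburn's theorem. So
if $G$ is not cyclic, then $\mathcal I(G,\eps)$ is exactly the set of $A$-orbits of
associative sets containing $Y$. Below we also use the fact that a permutation of a
set $Z$ which moves $s$ points fixes at most $2^{\#Z-s/2}$ subsets of $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Constants may depend on $\delta$. Since $\lambda\ge L^3$, the factors $n^4$ and
$\#A$ are both $e^{o(\lambda)}$. Put $X'=X\setminus Y$. Let $w$ and $w'$ be the
numbers of $A$-orbits of subsets of $X$ and of $X'$, respectively. Then
$w\ge2^{\#X}/\#A$ and $w'\ge2^{\#X'}/\#A$.

By Proposition~\ref{prop:star} and \eqref{eq:mono}, the non-associative sets form a
proportion at most $e^{-\Omega(\lambda)}$ of all subsets of $X$, and also of those
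that contain $Y$. Therefore
\[
 \#\mathcal H(G,\eps)=\bigl(1+O(e^{-c\lambda})\bigr)w,\qquad
 \#\mathcal I(G,\eps)=\bigl(1+O(e^{-c\lambda})\bigr)w'.
\]

We compute $w$ and $w'$ by Burnside's lemma. Let $J$ be the sum, over the
class-preserving $\sigma\in A$, of the number of subsets of $X'$ fixed by $\sigma$.
The identity shows that $J\ge2^{\#X'}$. These automorphisms fix $Y$ pointwise, so
the corresponding sum for $X$ is exactly $2^\kappa J$. We have
$k=\frac1n\sum_g\#C(g)\ge\lambda/2$. By Proposition~\ref{prop:auto}, every other
element of $A$ moves $\Omega(\lambda)$ points of $X'$. Hence
\[
 w\,\#A=\bigl(1+O(e^{-c\lambda})\bigr)2^\kappa J,\qquad
 w'\,\#A=\bigl(1+O(e^{-c\lambda})\bigr)J.
\]
Dividing these proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is not cyclic, apply Theorem~\ref{thm:central} with $\delta=1/2$ and
$\lambda=n$. Suppose that $G$ is cyclic. By Corollary~\ref{cor:family}, the claimed
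main term is
\[
 \Sigma=\sum_{F\in\mathcal F}2^{-\#F}\ \ge\ 2^{-n}.
\]
By Theorems~\ref{thm:criterion} and~\ref{thm:Turnwald}, an associative set $N$
gives a homomorphic image of a skew field if and only if it contains a member of
$\mathcal F$, or one of the sets $N_\chi$ of Section~\ref{sec:fields} with
$7\le m\le n^3$. In the lottery we have three estimates.
\begin{itemize}
\item By Lemma~\ref{lm:count}, $N$ contains a set of the latter kind with
probability at most $n^42^{-7n/6+O(1)}\le e^{-\Omega(n)}\Sigma$.
\item By Corollary~\ref{cor:family}, $N$ contains two given members of $\mathcal F$
with probability at most $e^{-\Omega(n)}\Sigma$. There are $O(n^2)$ such pairs. By
the Bonferroni inequalities, $N$ contains some member of $\mathcal F$ with
probability $(1+O(e^{-cn}))\Sigma$.
\item By Proposition~\ref{prop:star} and \eqref{eq:mono}, the probability that $N$
contains a member of $\mathcal F$ and is not associative is at most
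$e^{-\Omega(n)}\Sigma$.
\end{itemize}
So there are $(1+O(e^{-cn}))\Sigma\,2^{\#X}$ nullsets of homomorphic images, among
$(1+O(e^{-cn}))2^{\#X}$ associative sets. By Proposition~\ref{prop:auto}, each
nontrivial element of $A$ fixes at most $2^{\#X-n^2/96}$ subsets of $X$. By
Burnside's lemma, passing to $A$-orbits divides both counts by $\#A$, up to a
relative error of at most $e^{-\Omega(n^2)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
In view of Theorem~\ref{thm:main} and Lemma~\ref{lm:count}, we only need to compute
$h_q$ for a prime $q=n+1\ge5$. It is the number of $S_3$-orbits on the $q-2$
projective solutions of $x+y+z=0$ with $xyz\ne0$. A transposition fixes one
solution. A $3$-cycle fixes two if $q\equiv1\pmod3$, and none otherwise. Burnside's
lemma gives $h_q=\lceil q/6\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
We check the hypothesis of Theorem~\ref{thm:central} with $\delta=1/4$ and
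$\lambda=L^3$. By Erd\H{o}s and Tur\'an \cite{ET}, all but a proportion $o(1)$ of
the elements of $S_r$ have order $\exp((\frac12+o(1))(\log r)^2)$. The same then
holds in the alternating group. This order exceeds $L^3$, and it is a lower bound
for the order of the centralizer.

By the classification of finite simple groups, only groups of Lie type remain. In
an adjoint group of rank $r$ over $\F_q$, every centralizer has order
$\Omega(q^r/(1+\log_qr))$ \cite[Theorem 1.4]{FG}. The simple group has index $O(r)$
in the adjoint group, so its centralizers have order $\Omega(q^r/r^2)$. Since
$L=O(r^2\log q)$, this exceeds $L^3$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
Quotients are homomorphic images, so the abelian case follows from
Corollary~\ref{cor:abelian}. Suppose that $G$ is not abelian, and let $N_\chi$ be
the nullset of a quotient of a skew field $D$. Then $D$ is infinite, so
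$Y\subseteq N_\chi$. If $x+y+z=0$ with $x,y,z\in D^\times$, then
$x^{-1}z=-1-x^{-1}y$ commutes with $x^{-1}y$. Hence
$N_\chi\subseteq X_{\mathrm c}$. So there are at most $2^{\#X_{\mathrm c}-\kappa}$
quotients. On the other hand, Proposition~\ref{prop:many} and \eqref{eq:aut} give
$\#\mathcal H(G,\eps)\ge2^{\#X_{\mathrm c}-\kappa+\Omega(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The probability that $N$ is associative lies between $\Pb(\star)$ and $1$. By
\eqref{eq:mono}, the probability that it is associative and contains $Y$ lies
between $2^{-\kappa}\Pb(\star)$ and $2^{-\kappa}$. Passing to $A$-orbits changes
the ratio by a factor of at most $\#A$ in either direction. Now apply
Proposition~\ref{prop:harris} and \eqref{eq:aut}.
\end{proof}

\section{Beyond large centralizers}\label{sec:open}

Theorem~\ref{thm:dihedral} shows that $\varrho\sim2^{-\kappa}$ does not hold for
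all non-cyclic groups. The exponent might still always be correct.

\begin{Ques}
Is $\log_2\varrho(G,\eps)\sim-\kappa$ as $G$ runs over all non-cyclic finite groups?
\end{Ques}

The answer is yes under the hypothesis of Theorem~\ref{thm:central}, and, by
Theorem~\ref{thm:general}, whenever $\nu+L^2=o(\kappa)$. For the remaining groups
in general we have not even proved that $\varrho\to0$. The difficulty is that a
random set of hexagons need not be associative. On the dihedral group of order $2p$
it is associative with probability only $(2+o(1))2^{-(p+1)/2}$, as the appendix
shows.

\appendix
\section{Dihedral groups}\label{sec:dihedral}

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}]
Let $V$ be the subgroup of rotations and let $s$ be a reflection. Let $X_0$ be the
set of hexagons whose sides all lie in $V$. Each has at most twelve side triples,
so $\#X_0=\Theta(p^2)$. A side triple of any other hexagon consists of two
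reflections and a rotation $u$. Since $V$ acts transitively on the reflections by
conjugation, these hexagons correspond to the sets $\{u,u^{-1}\}\subseteq V$. So a
set $N\subseteq X$ amounts to a set $N_0\subseteq X_0$ together with a set
$R=R^{-1}\subseteq V$. In these terms:
\begin{itemize}
\item if $a,b$ lie in different cosets of $V$, then $S(a,b)=aR\cup bR$;
\item if they lie in the same coset, then $S(a,b)$ contains the other coset when
$a^{-1}b\in R$, and is disjoint from it otherwise.
\end{itemize}
The condition $Y\subseteq N$ says that $1\in R$ and that $N_0$ contains the
$\kappa-1=(p+1)/2$ hexagons $[1,1,u]$ with $u\in V$.

\emph{Necessary conditions.}
Suppose that $N$ is associative, and let $u\in V$. The condition $(1,s\mid u,su)$
holds exactly when $u\in RR$. The condition $(1,u\mid s,su)$ holds for $u=1$, and
for $u\ne1$ it requires $u\in R$. By Lemma~\ref{lm:assoc}, $R$ is nonempty and
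$RR\subseteq R\cup\{1\}$. So $R\cup\{1\}$ is a subgroup, and $R$ is one of $V$,
$V\setminus\{1\}$ and $\{1\}$.

Suppose that $R=\{1\}$. Then $(1,1\mid u,s)$ holds, because both sets contain $s$.
Hence $(1,u\mid1,s)$ holds, and for $u\ne1$ this says that $[1,1,u]\in N$. So only
$o(2^{\#X_0})$ associative sets have $R=\{1\}$.

\emph{Sufficient conditions.}
Call $N_0$ \emph{good} if $S(a,b)\cap S(c,d)$ contains at least two elements of $V$
for all $a,b,c,d\in V$. For each quadruple, the greedy argument of
Proposition~\ref{prop:star} gives $\Omega(p)$ disjoint sets $\{[a,b,t],[c,d,t]\}$
with $t\in V$. So a random $N_0$ is good with probability $1-o(1)$. Goodness is
increasing, so this remains true given $N_0\supseteq Y\cap X_0$. Assume that $N_0$
is good. By translation, the corresponding property also holds on the coset $sV$.

If $R\supseteq V\setminus\{1\}$, then every condition $(a,b\mid c,d)$ holds.
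Suppose first that one of the two pairs meets both cosets. Its set $S$ omits at
most one point of each coset, while the set of the other pair contains two points
of some coset. If all four elements lie in one coset, we use goodness. Finally,
suppose that $a,b$ lie in one coset and $c,d$ in the other. If $a\ne b$, then
$S(a,b)$ contains $cV$, which meets $S(c,d)$. The case $c\ne d$ is symmetric, and
the case $a=b$, $c=d$ holds by definition. So $N$ is associative.

If $R=\{1\}$ and $Y\subseteq N$, then $N$ is again associative. For four elements
of one coset, all three pairings hold. If $a,b,c$ lie in one coset and $d$ in the
other, then $(a,b\mid c,d)$ holds exactly when $[a,b,c]\in N$ or $a=b$. Since
$Y\subseteq N$, this is the symmetric condition $[a,b,c]\in N$. If $a,b$ lie in one
coset and $c,d$ in the other, then each of the three pairings holds exactly when
$a=b$ or $c=d$.

\emph{Counting.}
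There are therefore $(2+o(1))2^{\#X_0}$ associative sets, almost all with $R=V$ or
$R=V\setminus\{1\}$. The number that contain $Y$ is $(2+o(1))2^{\#X_0-\kappa+1}$,
and these have $R=V$ or $R=\{1\}$. The ratio is $(2+o(1))2^{-\kappa}$.

It remains to pass to isomorphism classes. An automorphism of $G$ acts on $V$ by
$u\mapsto u^j$. If $j\equiv\pm1\pmod p$, it acts trivially on $X$. Otherwise a
fixed hexagon in $X_0$ with side triple $(x,y,z)$ has $x=1$ or
$x^j\in\{y^{\pm1},z^{\pm1}\}$. There are $O(p)$ such hexagons, so the automorphism
fixes at most $2^{\#X-\Omega(p^2)}$ subsets of $X$. Both counts above are
$2^{\#X-O(p)}$. By Burnside's lemma, passing to orbits changes their ratio by a
factor $1+o(1)$.
\end{proof}

\begin{thebibliography}{BLR93}

\bibitem[BJ21]{BJ} M.~Baker and T.~Jin, \emph{On the structure of hyperfields
obtained as quotients of fields}, Proc. Amer. Math. Soc. \textbf{149} (2021), 63--70.

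\bibitem[BS92]{BS} V.~Bergelson and D.~B.~Shapiro, \emph{Multiplicative subgroups
of finite index in a ring}, Proc. Amer. Math. Soc. \textbf{116} (1992), 885--896.

\bibitem[BLR93]{BLR} M.~Blum, M.~Luby and R.~Rubinfeld,
\emph{Self-testing/correcting with applications to numerical problems},
J. Comput. System Sci. \textbf{47} (1993), 549--595.

\bibitem[BS21]{BSu} N.~Bowler and T.~Su, \emph{Classification of doubly
distributive skew hyperfields and stringent hypergroups}, J. Algebra \textbf{574}
(2021); arXiv:2003.03751.

\bibitem[ET65]{ET} P.~Erd\H{o}s and P.~Tur\'an, \emph{On some problems of a
statistical group-theory.~I}, Z. Wahrsch. Verw. Gebiete \textbf{4} (1965), 175--186.

\bibitem[FG12]{FG} J.~Fulman and R.~Guralnick, \emph{Bounds on the number and sizes
of conjugacy classes in finite Chevalley groups with applications to derangements},
Trans. Amer. Math. Soc. \textbf{364} (2012), 3023--3070; arXiv:0902.2238.

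\bibitem[Gol16]{Gol} O.~Goldreich, \emph{Lecture notes on linearity (group
homomorphism) testing}, Weizmann Institute of Science, 2016.

\bibitem[Gus73]{Gus} W.~H.~Gustafson, \emph{What is the probability that two group
elements commute?}, Amer. Math. Monthly \textbf{80} (1973), 1031--1034.

\bibitem[Har60]{Har} T.~E.~Harris, \emph{A lower bound for the critical probability
in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960),
13--20.

\bibitem[Kra83]{Kra} M.~Krasner, \emph{A class of hyperrings and hyperfields},
Internat. J. Math. Math. Sci. \textbf{6} (1983), 307--311.

\bibitem[Lam01]{Lam} T.~Y.~Lam, \emph{A First Course in Noncommutative Rings},
2nd ed., Springer, 2001.

\bibitem[LL26]{LL} T.~Le and C.~Lowen, \emph{On the asymptotic behavior of finite
hyperfields}, arXiv:2603.19205.

\bibitem[Lin26]{Lin} A.~Linzi, \emph{Finite-field Krasner quotients: isomorphism
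thresholds, characteristics, and censuses}, arXiv:2608.03625.

\bibitem[Mas85]{Mas} C.~G.~Massouros, \emph{Methods of constructing hyperfields},
Internat. J. Math. Math. Sci. \textbf{8} (1985), 725--728.

\bibitem[McC63]{McC} R.~McConnel, \emph{Pseudo-ordered polynomials over a finite
field}, Acta Arith. \textbf{8} (1963), 127--151.

\bibitem[Tur94]{Tur} G.~Turnwald, \emph{Multiplicative subgroups of finite index in
a division ring}, Proc. Amer. Math. Soc. \textbf{120} (1994), 377--381.

\end{thebibliography}
\end{document}
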